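\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={7.0in,9.5in},centering]{geometry}
\usepackage[comma,numbers,square,sort&compress]{natbib}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\errfn}{errfn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cd}{c_\mathrm{d}}
\newcommand{\bd}{\bar\delta}
\newcommand{\hp}{\hat\psi}
\newcommand{\jr}{\langle r\rangle}

\begin{document}

\title{Nonlinear stability of sources under non-localized perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
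\maketitle

\begin{abstract}
Sources are time-periodic defects of reaction-diffusion systems that emit wave trains to both sides. Their nonlinear stability has been known for spatially localized perturbations. We show that spectral stability implies nonlinear stability under all small bounded perturbations and, more generally, under phase modulations of which only the derivative is small. The far-field wave numbers may therefore differ from those selected by the source. Solutions converge exponentially to a translate of the source in every cone strictly between the group velocities. For bounded phases the modulation decays at the sharp rate $t^{-1/2}$, and the outgoing phase fronts have the shape predicted by the modified Burgers equation of Beck, Nguyen, Sandstede and Zumbrun. The proof rests on a stability theorem for wave trains under small wave number offsets, which answers a question of Alexopoulos and de Rijk.
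\end{abstract}

\section{Introduction}

We study solutions of the reaction-diffusion system
\begin{equation}\label{e:rd}
u_t=\cA u+f(u),\qquad \cA:=D\partial_x^2+\cd\partial_x,\qquad x\in\R,\quad u\in\R^n,
\end{equation}
that start near a source. Here $f$ is smooth, $D+D^T$ is positive definite, and $\cd$ is the speed of the frame in which the source is time-periodic. Our aim is a stability theorem in which the perturbation need not decay in space and its phase need not be bounded.

We first recall the objects involved. A wave train is a solution $U(kx-\omega t)$ with $k\neq0$, whose profile $U(\theta)$ we normalize to have minimal period $2\pi$. Its Bloch operators are
\[
\cL(\nu)=D(k\partial_\theta+\nu)^2+\cd(k\partial_\theta+\nu)+\omega\partial_\theta+f'(U)\quad\mbox{on }L^2(\R/2\pi\mathbb{Z}).
\]
We call it \emph{spectrally stable} if zero is an algebraically simple eigenvalue of $\cL(0)$, the remaining spectrum of $\cL(0)$ has negative real part, and the spectrum of $\cL(\rmi\xi)$ has real part at most $-\gamma_0\xi^2$ for some $\gamma_0>0$ and all $|\xi|\le|k|/2$. Such a wave train belongs to a smooth family $U(kx-\omega(k)t;k)$. The critical eigenvalue of $\cL(\nu)$ is $-c\nu+d\nu^2+\rmO(\nu^3)$, where $c=\omega'(k)$ is the group velocity and $d>0$; see \cite{DSSS}. A \emph{spectrally stable source} is a bounded time-periodic solution $\bar u(x,t)$ of (\ref{e:rd}) with the following two properties.
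\begin{itemize}
\item[(H1)] There are spectrally stable wave trains $W_\pm=U_\pm(k_\pm x-\omega_\pm t)$, with $\omega_\pm\ne0$ and group velocities $c_-<0<c_+$, and a constant $\eta_0>0$ such that $|\bar u-W_\pm|\le C\rme^{-\eta_0|x|}$ for $\pm x\geq0$.
\item[(H2)] For some $a_0>0$, the period map of the linearization about $\bar u$, posed on $\{w:\rme^{-a_0|x|}w\in L^2\}$, has the eigenvalue $1$ with algebraic multiplicity two and eigenspace spanned by $\bar u_x$ and $\bar u_t$. The rest of its spectrum lies in a disc $\{|z|\le r_*\}$ with $r_*<1$.
\end{itemize}
These are the hypotheses of \cite{BNSZ3}, where the exponential rate in (H1) is deduced from \cite{SS}. We write $d_\pm$ and $\omega''_\pm$ for the values of $d$ and $\omega''(k)$ at $W_\pm$.

The nonlinear theory of sources began with the work of Beck, Nguyen, Sandstede and Zumbrun \cite{BNSZ1} on the model
\begin{equation}\label{e:toy}
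\phi_t+c\tanh\left(\frac{cx}{2}\right)\phi_x=\phi_{xx}+\phi_x^2
\end{equation}
for the phase. They showed that small data with Gaussian decay evolve into an expanding plateau $\log(1+p(t)\mathcal B(x,t))$, up to an error of size $t^{-\gamma}$ for any $\gamma<\frac12$. The same authors then treated the complex Ginzburg--Landau equation \cite{BNSZ2} and general systems \cite{BNSZ3}. The theorem in \cite{BNSZ3} gives pointwise bounds for perturbations with Gaussian decay, and extensions to exponential and algebraic decay are indicated there. It leaves the shape of the phase fronts undetermined. Avery, Carter and de Rijk \cite{ACR} recently developed another approach to the related problem of pushed pattern-forming fronts, again for localized perturbations.

More is known for a single wave train. Phase offsets were treated in \cite{SSSU,JNRZ,IS}, small bounded perturbations by de Rijk \cite{dR}, and large bounded phase modulations by Alexopoulos and de Rijk \cite{AdR}. Wave number offsets are understood for the real Ginzburg--Landau equation \cite{BK,GM}, but for general systems their stability is stated as an open question in \cite{AdR}. This question is central for sources. To say that a source selects the wave numbers $k_\pm$ is to say that it imposes them on a medium that initially carries different ones.

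We therefore consider initial data
\begin{equation}\label{e:data}
u(x,0)=\bar u(x,\tau_0(x))+v_0(x),\qquad \epsilon:=\|\tau_0'\|_{L^\infty}+\|v_0\|_{L^\infty},
\end{equation}
with $\tau_0$ Lipschitz. Their local wave number in the far field is $k_\pm-\omega_\pm\tau_0'(x)$. We call a function $g$ \emph{$(A,\sigma)$-bounded} if $|g(x)-g(y)|\le A+\sigma|x-y|$ for all $x,y$. To describe phase fronts, we set
\[
\mathcal F(\beta,j,z):=\frac1\beta\log\left(1+(\rme^{\beta j}-1)\errfn z\right),\qquad \errfn z:=\frac1{\sqrt\pi}\int_{-\infty}^z\rme^{-s^2}\rmd s,
\]
and $\mathcal F(0,j,z):=j\errfn z$. Our main result reads as follows.

\begin{Theorem}\label{t:1}
Assume {\rm(H1)--(H2)} and fix speeds $c_-<\tilde c_-<0<\tilde c_+<c_+$. There are $\epsilon_0,b,C_0>0$ such that every solution of (\ref{e:rd}) with data (\ref{e:data}) and $\epsilon\le\epsilon_0$ is global and has the form
\[
u(x,t)=\bar u(x+\zeta_\infty,t+\tau(x,t))+v(x,t),
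\]
where $\zeta_\infty\in\R$ and $\tau$ is Lipschitz. Writing $m(t):=\|\tau_x(t)\|_{L^\infty}+\|\tau_t(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}$, we have the following.
\begin{itemize}
\item[(i)] There is $\tau_\infty\in\R$ such that $|\zeta_\infty|+|\tau_\infty-\tau_0(0)|+\|\tau(\cdot,0)-\tau_0\|_{L^\infty}\le C_0\epsilon$ and, for all $t\ge0$,
\[
m(t)\le C_0\epsilon,\qquad |\tau-\tau_\infty|+|v|\le C_0\epsilon\rho,\qquad\mbox{where }\rho(x,t):=\rme^{-b(t-x/\tilde c_\pm)}\mbox{ for }\pm x\ge0.
\]
\item[(ii)] If $\tau_0$ is $(A,\sigma)$-bounded, then
\[
m(t)\le C_0\left(\sigma+\frac{A+\epsilon}{\sqrt{1+t}}\right).
\]
If $\sigma=0$, then also $|\tau-\tau_\infty|\le C_0(A+\epsilon)$.
\item[(iii)] Suppose that $\tau_0(x)\to\tau_0^\pm\in\R$ and $v_0(x)\to0$ as $x\to\pm\infty$. Let $j_\pm:=\tau_0^\pm-\tau_\infty+k_\pm\zeta_\infty/\omega_\pm$ and $\beta_\pm:=\omega_\pm\omega_\pm''/(2d_\pm)$. Then
\[
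\lim_{t\to\infty}\ \sup_{\pm x\ge0}\left|\tau(x,t)-\tau_\infty-\mathcal F\left(\beta_\pm,j_\pm,\pm\frac{x-c_\pm t}{\sqrt{4d_\pm t}}\right)\right|=0.
\]
\end{itemize}
\end{Theorem}

Taking $\tau_0=0$, we see that the source is Lyapunov stable in $L^\infty$ and that $m(t)\le C_0\epsilon(1+t)^{-1/2}$ for every small bounded perturbation. Part~(i) is the selection statement. Part~(iii) shows that the logarithmic plateau of \cite{BNSZ1} describes general reaction-diffusion systems. No sign or nondegeneracy condition on $\omega_\pm''$ is needed, and $\epsilon_0$ and $C_0$ do not depend on $A$.

Both terms in (ii) are necessary. If $\tau_0(x)=\sigma x$, then $\tau(\cdot,t)-\tau_0$ is bounded for each $t$ by (i), so that $m(t)\ge\sigma$. If $\tau_0$ has compact support, $\tau_0(0)=1$ and $v_0=0$, then $j_\pm=-1+\rmO(\epsilon)$, and (iii) forces $\liminf\sqrt t\,m(t)>0$. The second example also shows that the cone in (i) cannot extend beyond the group velocities. On the other hand, we obtain no rate in (iii), and we do not recover the Gaussian spatial bounds that \cite{BNSZ3} provides for Gaussian data.

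The far-field part of the proof gives a result of independent interest. It answers the question of \cite{AdR} for small offsets.

\begin{Theorem}\label{t:2}
Let $U(k_*x-\omega_*t)$ be a spectrally stable wave train. There are $\epsilon_0,C_0>0$ such that, if
\[
u(x,0)=U(k_*x+\psi_0(x))+v_0(x),\qquad \epsilon:=\|\psi_0'\|_{L^\infty}+\|v_0\|_{L^\infty}\le\epsilon_0,
\]
then the solution of (\ref{e:rd}) is global and has the form $u=U(k_*x-\omega_*t+\psi)+v$ with
\[
\|\psi_x(t)\|_{L^\infty}+\|\psi_t(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\le C_0\epsilon\qquad\mbox{for all }t\ge0.
\]
If $\psi_0$ is $(A,\sigma)$-bounded, the left-hand side is also at most $C_0(\sigma+(A+\epsilon)(1+t)^{-1/2})$.
\end{Theorem}

Since nothing decays under a wave number offset, errors cannot be summed in time as in the usual Duhamel iteration. A scalar phase equation would be controlled by the maximum principle, which the system does not have. We substitute for it by estimating the integral of $\exp[\lambda(\psi(x,t)-\psi(y,t)-\Phi(x,y,t))]$, where the barrier $\Phi$ is concave in $|x-y|$. The dissipation of this integral absorbs the defects of the phase equation. This is an integrated form of the two-point maximum principles for moduli of continuity \cite{IL,KNV,AC}. The linear theory enters only through Liouville theorems, which we use in the manner of Avellaneda and Lin \cite{AL}. The combination of a weighted and an unweighted estimate goes back to Pego and Weinstein \cite{PW}.

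Section~\ref{s:proof} contains the proofs. In \S\ref{s:model} we add that the theorem of \cite{BNSZ1} for (\ref{e:toy}) holds at the endpoint $\gamma=\frac12$, which was left open there. This last point is an elementary consequence of their explicit formulas.

\section{Proof of the main theorems}\label{s:proof}

\subsection{Reduction to an a priori estimate}

Constants $C$ do not depend on the solution or on the length of the time interval. We cut off $f$ outside a large ball. All solutions are then global, and the estimates below show that the cut-off is never active. All derivatives of $\bar u$ are bounded. By interpolation, after decreasing $\eta_0$, the bound in (H1) also holds for derivatives up to order four.

We shall also need the forced equation
\begin{equation}\label{e:forced}
u_t=\cA u+f(u)+h(x,t),
\end{equation}
and we write $\|h(t)\|$ for the $C^1(\R)$-norm. Two standard parabolic estimates will be used repeatedly. First, let $|g|_{j,x}:=\sup_y\rme^{-|x-y|}\sum_{i\le j}|\partial^ig(y)|$, and let $w$ be the difference between a solution of (\ref{e:forced}) and a wave train or a translate of $\bar u$. Duhamel's formula and Gronwall's inequality give, for $j=0,2$ and $0\le s\le S$,
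\begin{equation}\label{e:short}
|w(t+s)|_{j,x}\le C_S\Big(|w(t)|_{j,x}+\sup_{[t,t+s]}\|h\|\Big),\qquad\quad |w(t+1)|_{2,x}\le C|w(t)|_{0,x}\quad\mbox{if }h=0.
\end{equation}
Second, suppose that $w_t=\cA w+M(x,t)w+h$ with $M$ bounded in $C^1(\R)$. Then $w_t$ and the spatial $C^{2,1/2}$-norm of $w$ on a backward cylinder are bounded by $\sup\|h\|$ and the $L^2$-norm of $w$ on a larger backward cylinder with the same final time. We call this the interior estimate.

After replacing $\bar u$ by a time translate, we may assume that $\tau_0(0)=0$. These translates form a compact family, and we suppress them when passing to subsequences. Define
\[
q(t):=\inf\Big\{\|\tau'\|_{L^\infty}+\|u(\cdot,t)-\bar u(\cdot,t+\tau(\cdot))\|_{L^\infty}:\ \tau\mbox{ Lipschitz},\ \tau(0)=0\Big\}.
\]
Then $q(0)\le\epsilon$. Comparing $u$ near each $x$ with the solution $\bar u(\cdot,\cdot+\tau(x))$ by means of (\ref{e:short}), we find $q(t+s)\le Cq(t)$ for $0\le s\le1$.

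\begin{Proposition}\label{p:apriori}
There are $q_0,\epsilon_0,C_1>0$ such that, if $\epsilon\le\epsilon_0$ and $q\le q_0$ on $[0,T]$ for some $T\ge1$, then $q\le C_1\epsilon$ on $[0,T]$.
\end{Proposition}

By induction over integer $T$, the proposition gives $q(t)\le C_1\epsilon$ for all $t$ when $\epsilon$ is small. Its proof will also produce the estimates in Theorem~\ref{t:1}. We study forced wave trains in \S\ref{s:phase}--\S\ref{s:wt} and the core in \S\ref{s:core}, and we combine the two in \S\ref{s:glue}.

\subsection{Derivation of a phase equation}\label{s:phase}

Fix a spectrally stable wave train, with data $k_*,\omega_*,c_*,d_*$, and let $k$ be near $k_*$. An overbar on a periodic expression denotes its mean. Let $Y(\theta;k)$ be the periodic solution of
\begin{equation}\label{e:adj}
k^2D^TY_{\theta\theta}-(\cd k+\omega)Y_\theta+f'(U)^TY=0,\qquad \overline{Y\cdot U_\theta}=1.
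\end{equation}
A $k$-dependent shift of $\theta$ achieves $\overline{Y\cdot U_k}=0$. Differentiating the profile equation in $k$ gives $\cL(0)U_k+2kDU_{\theta\theta}+(\cd+\omega')U_\theta=0$. Hence the critical eigenfunction of $\cL(\nu)$ is $U_\theta+\nu U_k+\rmO(\nu^2)$, and the solvability conditions at orders $\nu$ and $\nu^2$ are the familiar identities \cite{DSSS}
\begin{equation}\label{e:cd}
2k\,\overline{Y\cdot DU_{\theta\theta}}+\cd+\omega'(k)=0,\qquad d_*=d(k_*),\quad\mbox{where } d(k):=\overline{Y\cdot D(U_\theta+2kU_{\theta k})}.
\end{equation}

Let $\chi$ be the convolution of an even, compactly supported mollifier with two copies of $\frac1{2\pi}1_{[-\pi,\pi]}$, and put $[g]_k:=\int|k|\chi(ky)g(y)\rmd y$. The Fourier transform of $\chi$ is even and has double zeros at the nonzero integers. Therefore
\begin{equation}\label{e:avg}
[g(\theta+ky)]_k=\overline g,\qquad [y\,g(\theta+ky)]_k=0\qquad\mbox{for every $2\pi$-periodic }g.
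\end{equation}
Choose $\ell\ge1$ so that $(-\ell,\ell)$ contains two periods and the support of $\chi(k\,\cdot)$. The functions $W_{\theta,k}(y):=U(\theta+ky;k)$ form an embedded surface in $L^2(-\ell,\ell)$, parametrized by $\theta\in\R/2\pi\mathbb Z$ and $k$ near $k_*$. On a tubular neighbourhood, let $\mathcal K(\mathbf u)$ be the $k$-coordinate of the point nearest to $\mathbf u$. Define $\Theta(\mathbf u)$, close to the $\theta$-coordinate of that point, by
\begin{equation}\label{e:orth}
\big[Y(\Theta+\mathcal Ky;\mathcal K)\cdot(\mathbf u-W_{\Theta,\mathcal K})\big]_{\mathcal K}=0.
\end{equation}
On the surface, the derivative of the left-hand side in $\Theta$ is $-1$. Thus $\Theta$ and $\mathcal K$ are smooth maps with $(\Theta,\mathcal K)(W_{\theta,k})=(\theta,k)$.

Let $u$ be a classical solution of (\ref{e:forced}) for which all windows $\mathbf u=u(x+\cdot,t)$ lie in this neighbourhood. We define
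\[
\phi(x,t):=\Theta(\mathbf u),\qquad \kappa(x,t):=\mathcal K(\mathbf u),\qquad V:=\mathbf u-W_{\phi,\kappa},\qquad e(x,t):=\|V\|_{C^2[-\ell,\ell]},
\]
with $\phi$ lifted continuously to $\R$. The \emph{excess} $e$ is comparable to the $C^2$-distance from $\mathbf u$ to the surface. We further set
\[
\psi:=\phi-k_*x+\omega_*t,\qquad \delta(t):=\sup_x\big(|\psi_x|+e\big)(x,t).
\]
A smallness statement about $\delta(t)$ includes the assertion that these quantities are defined.

\begin{Lemma}\label{l:phase}
If $\delta$ and $\|h\|$ are small, then
\begin{equation}\label{e:crude}
|\phi_x-\kappa|+|\kappa_x|+|\phi_{xx}|\le Ce,\qquad |\phi_t+\omega(\kappa)|+|\kappa_t|\le C(e+\|h\|),
\end{equation}
and
\begin{equation}\label{e:phase}
\phi_t+\omega(\phi_x)=d(\phi_x)\phi_{xx}+g_x+\mathcal N,\qquad |g|\le Ce,\quad|\mathcal N|\le C(e^2+\|h\|).
\end{equation}
\end{Lemma}

\begin{proof}
By the chain rule and (\ref{e:forced}), the quantities on the left in (\ref{e:crude}) are locally Lipschitz functions of $\mathbf u\in C^2$ and $h$. They vanish when $\mathbf u=W_{\phi,\kappa}$ and $h=0$. This proves (\ref{e:crude}).

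From now on $W$, $Y$, $\omega$ and $[\,\cdot\,]$ are taken at $(\phi,\kappa)$, so that $Y=Y(\phi+\kappa y;\kappa)$. Since $\partial_\theta W=U_\theta$ and $\partial_kW=yU_\theta+U_k$, (\ref{e:avg}) gives $[Y\cdot\partial_\theta W]=1$ and $[Y\cdot\partial_kW]=0$. Moreover,
\begin{align*}
\partial_xV&=V_y+(\kappa-\phi_x)\partial_\theta W-\kappa_x\partial_kW,\\
\partial_tV&=DV_{yy}+\cd V_y+f'(W)V-(\phi_t+\omega)\partial_\theta W-\kappa_t\partial_kW+\rmO(e^2+\|h\|).
\end{align*}
We differentiate (\ref{e:orth}) in $x$ and in $t$, and use (\ref{e:crude}) and (\ref{e:adj}), to obtain
\begin{align*}
\phi_x-\kappa&=[\partial_y(Y\cdot V)]+\rmO(e^2),\\
\phi_t+\omega&=[-\omega Y_\theta\cdot V+Y\cdot(DV_{yy}+\cd V_y+f'(W)V)]+\rmO(e^2+\|h\|)\\
&=[\partial_y(Y\cdot DV_y-Y_y\cdot DV+\cd Y\cdot V)]+\rmO(e^2+\|h\|).
\end{align*}
With $J(V):=Y\cdot DV_y-Y_y\cdot DV+(\cd+\omega'(\kappa))Y\cdot V$, it follows that
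\[
\phi_t+\omega(\phi_x)=[\partial_yJ(V)]+\rmO(e^2+\|h\|).
\]
Let $G:=[J(V)]=\rmO(e)$. On the coefficients of $J$, the derivative $\partial_x$ acts as $\partial_y+\rmO(e)$. Hence
\[
G_x=[\partial_yJ(V)]+(\kappa-\phi_x)[J(\partial_\theta W)]-\kappa_x[J(\partial_kW)]+\rmO(e^2).
\]
By (\ref{e:avg}), (\ref{e:cd}) and an integration by parts, $[J(\partial_\theta W)]=0$ and $[J(\partial_kW)]=d(\kappa)$. We arrive at (\ref{e:phase}) with $g:=G+\int_{\phi_x}^\kappa d(k)\rmd k$.
\end{proof}

The next lemma, proved in \S\ref{s:lemmas}, says that the excess is small compared with the local oscillation of the wave number. Let $Q_R(x,t):=[x-R,x+R]\times[t-R,t]$ and $Q_R:=Q_R(0,0)$. For $L$ a power of two, let
\[
\mathcal M_L[F](x,t):=\sum_{R=1,2,4,\dots,L}\frac1{2R\,|Q_R|}\iint_{Q_R(x,t)}F.
\]
This is a convolution with a nonnegative kernel of mass less than one.

\begin{Lemma}\label{l:excess}
For each $\eta>0$ there are $L,\delta_\eta,C_\eta>0$ such that, if $\delta+\|h\|\le\delta_\eta$ on $[t-L,t]$ and $|k-k_*|\le\delta_\eta$, then
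\[
e(x,t)^2\le\eta\,\mathcal M_L\big[(\phi_x-k)^2+e^2\big](x,t)+C_\eta\sup_{[t-L,t]}\|h\|^2.
\]
\end{Lemma}

\subsection{Estimates for the phase}

Fix $b>0$ and assume that $\|h(t)\|\le\epsilon\rme^{-bt}$ for $t\geq0$. The length $L$ will be fixed in Lemma~\ref{l:comp}. Given $L\le t_1<t_2$, let $\bd>0$ be any number with
\begin{equation}\label{e:bd}
\bd\ \ge\ \sup_{[t_1-L,t_2]}\delta+\epsilon\rme^{-b(t_1-L)}.
\end{equation}
Put $\hp:=\psi/\bd$ and $\hat e:=e/\bd$. Then $|\hp_x|\le1$, $\hat e\le1$ and $|\hp_t|\le C$. For $t\ge t_1$, (\ref{e:phase}) becomes
\begin{equation}\label{e:hat}
\hp_t+H(\hp_x)=\partial_x\big(B(\hp_x)+\hat g\big)+\hat{\mathcal N},\qquad|\hat g|\le C\hat e,\quad|\hat{\mathcal N}|\le C\big(\bd\hat e^2+\rme^{-b(t-t_1)}\big),
\end{equation}
where $H(p):=(\omega(k_*+\bd p)-\omega_*)/\bd$ and $B'(p)=d(k_*+\bd p)$. Note that $|H'|\le C$ and $|H''|\le C\bd$. The following lemma replaces the comparison principle.

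\begin{Lemma}\label{l:comp}
There is $L\geq1$, and for each $\Lambda\geq1$ there are $\lambda\in(0,1)$ and $\delta_1,C>0$, such that the following holds if $\bd\le\delta_1$. Let $\Xi$ be a function on $\R\times[t_1-L,t_2]$ with $|\Xi_x|+|\Xi_t|\le\Lambda$ and with $\nabla\Xi_x$ bounded. Put $\Xi^\sharp(x,t):=\sup_{Q_L(x,t)}|\nabla\Xi_x|$, and suppose that $E:=\exp[\lambda(\pm\hp-\Xi)]$ is integrable in $x$ at time $t_1$. Then, for $t_1\le t\le t_2$,
\begin{multline*}
\pm\int_{t_1}^t\!\int E\hp_t\rmd x\rmd s\le C\int E(x,t_1)\rmd x\\
+\int_{t_1}^t\!\int E\Big(\mp H(\pm\Xi_x)+d_*\Xi_{xx}+C\big(\bd|\Xi_{xx}|+(\Xi^\sharp)^2+\rme^{-b(s-t_1)}\big)\Big)\rmd x\rmd s.
\end{multline*}
\end{Lemma}

\begin{proof}
The function $-\hp$ satisfies an equation of the form (\ref{e:hat}) with $H(p)$ replaced by $-H(-p)$, so it suffices to treat the upper sign. Let $Z:=\hp-\Xi$, so that $E_x=\lambda Z_xE$. Since $Z$ is Lipschitz, $E$ is integrable at all times and there are no boundary terms below. We shall take $\delta_1$ small in terms of $\lambda$ and $\Lambda$.

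We expand $H$ about $\Xi_x$ and use $\lambda\int EH'(\Xi_x)Z_x=-\int EH''(\Xi_x)\Xi_{xx}$. We also write $B(\hp_x)=B(\Xi_x)+(B(\hp_x)-B(\Xi_x))$, and integrate the derivatives of the last bracket and of $\hat g$ by parts. This gives
\begin{align*}
-\int EH(\hp_x)&\le\int E\Big(-H(\Xi_x)+\frac{\lambda d_*}8Z_x^2+C\bd|\Xi_{xx}|\Big),\\
\int E\,\partial_xB(\hp_x)&\le\int E\Big(-\frac{\lambda d_*}2Z_x^2+d_*\Xi_{xx}+C\bd|\Xi_{xx}|\Big),\\
\int E(\hat g_x+\hat{\mathcal N})&\le\int E\Big(\frac{\lambda d_*}8Z_x^2+C_*\lambda\hat e^2+C\rme^{-b(t-t_1)}\Big).
\end{align*}
Here $C_*$ depends only on the wave train. It remains to absorb $C_*\lambda\hat e^2$ into $-\frac14\lambda d_*Z_x^2$.

Let $\eta:=\min\{\frac14,\frac{d_*}{32C_*}\}$ and take $L$ from Lemma~\ref{l:excess}. Then choose $\lambda$ so small that, on each $Q_L(x,t)$, the values of $E$ are within a factor two of $E(x,t)$. Lemma~\ref{l:excess} with $k=k_*+\bd\,\Xi_x(x,t)$ yields
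\[
\hat e^2\le\eta\,\mathcal M_L[2Z_x^2+\hat e^2]+C\big((\Xi^\sharp)^2+\rme^{-b(t-t_1)}\big).
\]
We multiply by $E$ and integrate over $\R\times[t_1,t]$. The term containing $\mathcal M_L$ contributes at most $2\eta\int_{t_1-L}^t\int E(2Z_x^2+\hat e^2)$, and the part with $s\le t_1$ is bounded by $C\int E(x,t_1)\rmd x$. Consequently,
\[
\int_{t_1}^t\!\int E\hat e^2\le8\eta\int_{t_1}^t\!\int EZ_x^2+C\int E(x,t_1)\rmd x+C\int_{t_1}^t\!\int E\big((\Xi^\sharp)^2+\rme^{-b(s-t_1)}\big).
\]
Since $8\eta C_*\le d_*/4$, the lemma follows.
\end{proof}

Applying this lemma at two points at once, we obtain the central estimate of the paper.

\begin{Lemma}\label{l:step}
There is $C>0$, and for each $\eta>0$ there are $S_\eta,\bd_\eta>0$, such that the following holds. If $\bd\le\bd_\eta$, $S:=t_2-t_1\ge S_\eta$, and $\psi(\cdot,t_1)$ is $(A,\sigma)$-bounded, then
\begin{equation}\label{e:step}
\delta(t_2)\le\eta\bd+C\Big(\sigma+\frac A{\sqrt S}\Big),
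\end{equation}
and $\psi(\cdot,t_2)$ is $(A+C\bd\log S,\sigma)$-bounded.
\end{Lemma}

\begin{proof}
For a smooth barrier $\Phi(x,y,t)$, let
\[
E:=\exp\big[\lambda\big(\hp(x,t)-\hp(y,t)-\Phi\big)\big],\qquad I(t):=\iint E\rmd x\rmd y.
\]
The two barriers used below have gradients bounded in terms of $d_*$ alone. This fixes $\Lambda$, and hence $\lambda$, independently of $\eta$. We apply Lemma~\ref{l:comp} in $x$ with the upper sign and $\Xi=\Phi+\hp(y,t)$, and in $y$ with the lower sign and $\Xi=\Phi-\hp(x,t)$. Since $|H(-\Phi_y)-H(\Phi_x)|\le C|\Phi_x+\Phi_y|$, we get
\begin{gather}
I(t)\le CI(t_1)+\lambda\int_{t_1}^t\!\iint E\big(\mathcal R+C\rme^{-b(s-t_1)}\big),\label{e:I}\\
\mathcal R:=-\Phi_t+d_*(\Phi_{xx}+\Phi_{yy})+C\Big(|\Phi_x+\Phi_y|+\bd|\Phi_{xx}|+\bd|\Phi_{yy}|+(\Phi^\sharp)^2\Big).\nonumber
\end{gather}
Here $\Phi^\sharp$ is the supremum of $|\nabla\Phi_x|+|\nabla\Phi_y|$ over shifts of $x$, $y$ and (backwards) $t$ by at most $L$. Because $\log E$ is Lipschitz, we also have the pointwise bound $E(x,y,t)\le CI(t)$.

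Put $r=x-y$ and $z=x+y$. Let $\jr$ be a smooth even convex function with $\jr\ge\max\{1,|r|\}$ and $\jr=|r|$ for $|r|\ge2$. With $\hat\sigma:=\min\{1,\sigma/\bd\}$ and $\hat A:=A/\bd+2L$, we have
\begin{equation}\label{e:init}
\hp(x,t_1)-\hp(y,t_1)\le\hat\sigma|r|+\min\{|r|,\hat A\}.
\end{equation}

\emph{First barrier.} Let $F(p)$ be the multiple of $\int_0^p\rme^{-s^2/(4d_*)}\rmd s$ with $F(1)=1$. For $z_0\in\R$, take $\Phi=\Omega+\jr^{1/2}+\Pi$ with
\[
\Omega:=\hat\sigma\jr+\hat AF\bigg(\frac{\jr}{(t-t_1+\hat A^2)^{1/2}}\bigg),\qquad
\Pi:=\frac2\lambda\log\big(\lambda^{-4}+r^4+(z-z_0)^2+(t_2-t)^2\big).
\]
Since $t-t_1+\hat A^2\ge\hat A^2/2$, the gradient of $\Phi$ is bounded as claimed. For $|r|\ge2$ we have
\[
\Omega_t=d_*\Omega_{rr}\le0,\qquad|\Omega_{rr}|+|\Omega_{rt}|\le\frac C{|r|},\qquad|\Pi_z|+|\Pi_t|+|\nabla^2\Pi|\le\frac C{r^2}.
\]
For small $\bd$ and $|r|\geq2+4L$, it follows that
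\[
\mathcal R\le-\Omega_t+d_*\big(\Omega+|r|^{1/2}\big)_{rr}+Cr^{-2}=-\frac{d_*}4|r|^{-3/2}+Cr^{-2}.
\]
Hence $\mathcal R\le0$ for $|r|\ge r_0$, where $r_0$ is a fixed constant. For $|r|\le r_0$, we have $\mathcal R\le C$ and
\[
E\le C\big(1+(z-z_0)^2+(t_2-t)^2\big)^{-2},
\]
which is integrable in $(z,t)$. Finally, $F(p)\ge\min\{p,1\}$ and (\ref{e:init}) give $E\le\rme^{-\lambda\jr^{1/2}}(1+(z-z_0)^2)^{-2}$ at $t=t_1$, so that $I(t_1)\le C$. Gronwall's inequality in (\ref{e:I}) now yields $I(t_2)\le C$, uniformly in $S$ and $z_0$. We evaluate $E\le CI$ at $z=z_0$ and use the symmetry in $x,y$ to find
\[
|\hp(x+R,t_2)-\hp(x,t_2)|\le\hat\sigma R+C\hat AR/\sqrt S+C\sqrt R\qquad\mbox{for }R\ge2.
\]
Together with $|\hp_{xx}|\le C\hat e$, this gives
\[
\delta(t_2)/\bd\le\hat\sigma+C\hat A/\sqrt S+C/\sqrt R+CR\,\|\hat e(t_2)\|_{L^\infty}.
\]
Choose $R$ with $C/\sqrt R\le\eta/3$. By Lemma~\ref{l:excess} with $k=k_*$ and a sufficiently small parameter, the last term is at most $\eta/3$ once $\bd$ is small and $S$ is large. For large $S$ we also have $2CL/\sqrt S\le\eta/3$, and (\ref{e:step}) follows.

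\emph{Second barrier.} For $S\geq2/\lambda$ and $x_0,y_0\in\R$, take
\[
\Phi=\hat A+\hat\sigma\jr+\frac2\lambda\log\big(S^2+(x-x_0)^2+(y-y_0)^2\big).
\]
Then $I(t_1)\le C$ by (\ref{e:init}), and $\mathcal R\le C/S$ for $|r|\ge2+2L$. On the remaining strip, $\mathcal R\le C$ and the integral of $E$ is at most $CS^{-2}$. Thus (\ref{e:I}) again gives $I(t_2)\le C$. At $(x_0,y_0)$ this says $\hp(x_0,t_2)-\hp(y_0,t_2)\le\hat A+\hat\sigma|x_0-y_0|+C\log S$, which is the second assertion.
\end{proof}

\subsection{Estimates for forced wave trains}\label{s:wt}

\begin{Proposition}\label{p:wt}
For each $b>0$ there are $\epsilon_1,C>0$ such that every classical solution of (\ref{e:forced}) on $[0,T]$ with $\delta(0)\le\epsilon\le\epsilon_1$ and $\|h(t)\|\le\epsilon\rme^{-bt}$ has the following properties.
\begin{itemize}
\item[(a)] $\delta(t)\le C\epsilon$.
\item[(b)] If $\psi(\cdot,0)$ is $(A,\sigma)$-bounded, then $\delta(t)\le C\mu(t)$, where $\mu(t):=\sigma+(A+\epsilon)(1+t)^{-1/2}$. If $\sigma=0$, then $\psi(\cdot,t)$ is $(C(A+\epsilon),0)$-bounded.
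\item[(c)] If $T=\infty$ and $\psi(x,t)\to\psi_\pm\in\R$ as $x\to\pm\infty$ for each $t$, then, uniformly in $x$,
\[
\psi(x,t)-\psi_--\mathcal F\left(-\frac{\omega''(k_*)}{2d_*},\psi_+-\psi_-,\frac{x-c_*t}{\sqrt{4d_*t}}\right)\longrightarrow0\qquad\mbox{as }t\to\infty.
\]
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Compare $u$ near $x$ with the wave train of wave number $k_*$ that has phase $\phi(x,t)$ at $(x,t)$. By (\ref{e:short}), we have $\delta(t+s)\le C_S(\delta(t)+\epsilon)$ for $0\le s\le S$, provided that the right-hand side is small.

Take $\eta=\frac12$ in Lemma~\ref{l:step}, and suppose that $\bd:=\sup_{[0,T']}\delta+\epsilon\le\bd_\eta$ for some $T'\le T$. We have $\delta\le C\epsilon$ up to time $L+S_\eta$. For later times $t_2\le T'$, we apply (\ref{e:step}) with $t_1=L$ and $(A,\sigma)=(0,\delta(L))$ to get $\delta(t_2)\le\bd/2+C\epsilon$. Hence $\bd\le C\epsilon$, with $C$ independent of $T'$. The short-time bound now allows us to increase $T'$ in unit steps.

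(b) We may assume that $\epsilon>0$ and $T<\infty$. Let $K:=1+\sup_{[0,T]}\delta/\mu$. We choose a small $\eta$ and a large $T_0\ge\max\{S_\eta,2L\}$ below, and we decrease $\epsilon_1$ so that Lemma~\ref{l:step} applies with this $\eta$. For $t\le4T_0$, part (a) gives $\delta(t)\le CT_0\mu(t)$.

For $t\ge4T_0$, write $t=s_n$, where $s_j=2^js_0$ and $s_0\in[T_0,2T_0)$. Since $|\psi_t|\le C\epsilon$, the function $\psi(\cdot,s_0)$ is $(A+CT_0\epsilon,\sigma)$-bounded. On $[s_j,s_{j+1}]$, the right-hand side of (\ref{e:bd}) is at most $C\min\{\epsilon,K\mu(s_j)\}$. Applying the second assertion of Lemma~\ref{l:step} repeatedly, we see that each $\psi(\cdot,s_j)$ with $j\le n$ is $(A',\sigma)$-bounded, where
\begin{equation}\label{e:A}
A'=A+CT_0\epsilon+CK\Big(\sigma\log^2t+(A+\epsilon)\,T_0^{-1/2}\log T_0\Big).
\end{equation}
Estimate (\ref{e:step}) on $[s_{n-1},s_n]$ then gives
\[
\delta(t)\le CT_0\,\mu(t)+CK\big(\eta+T_0^{-1/2}\log^2T_0\big)\mu(t),
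\]
with $C$ independent of $\eta$ and $T_0$. Choosing first $\eta$ and then $T_0$, we obtain $K\le K/2+C$. This proves the bound on $\delta$, and the last claim follows from (\ref{e:A}).

(c) Here constants may depend on the solution. As $\psi(\cdot,0)$ is bounded, (b) gives $\delta(t)\le C(1+t)^{-1/2}$. For large $s$, let $\Psi^s$ solve
\begin{equation}\label{e:HJ}
\Psi_t+c_*\Psi_x+\tfrac12\omega''(k_*)\Psi_x^2=d_*\Psi_{xx},\qquad\Psi(\cdot,s)=\psi(\cdot,s).
\end{equation}
We claim that
\begin{equation}\label{e:shadow}
\|\psi(t)-\Psi^s(t)\|_{L^\infty}\le Cs^{-1/2}\log s\qquad\mbox{for all }t\ge s.
\end{equation}
The flow of (\ref{e:HJ}) does not expand $L^\infty$-distances. By summation over dyadic times, it is therefore enough to consider $t\le2s$.

Take $t_1=s+L+1$, $t_2=2s$ and $\bd=Cs^{-1/2}$. For $t\le t_1$, the difference in (\ref{e:shadow}) is $\rmO(\bd)$. The maximum principle and parabolic smoothing for Burgers' equation give
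\[
|\Psi^s_x|\le\bd,\qquad|\Psi^s_{xx}|+|\Psi^s_{xt}|\le C\bd\,(t-s)^{-1/2}\quad\mbox{for }s+1\le t\le2s.
\]
Apply Lemma~\ref{l:comp} with $\Xi=\pm\Psi^s/\bd+\lambda^{-1}\log(s^2+(x-x_0)^2)$. By (\ref{e:HJ}) and Taylor expansion of $H$,
\[
-\Xi_t\mp H(\pm\Xi_x)+d_*\Xi_{xx}=\rmO(1/s),\qquad\bd|\Xi_{xx}|+(\Xi^\sharp)^2\le C/(t-s)\qquad\mbox{for }t_1\le t\le t_2.
\]
Since $\int E(x,t_1)\rmd x\le C$, Gronwall's inequality gives $\int E\rmd x\le Cs^C$ up to time $t_2$. As $\log E$ is Lipschitz, we conclude that $\pm(\psi-\Psi^s)(x_0,t)\le C\bd\log s$. This proves (\ref{e:shadow}).

Finally, $\exp(-\omega''(k_*)\Psi^s/(2d_*))$, or $\Psi^s$ itself if $\omega''(k_*)=0$, solves $w_t+c_*w_x=d_*w_{xx}$ with data that have limits at $\pm\infty$. Hence $\Psi^s$ approaches the stated front uniformly as $t\to\infty$. Letting $s\to\infty$ in (\ref{e:shadow}) completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:2}}]
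By (\ref{e:short}), we have $\delta(1)\le C\epsilon$ and, for a suitable lift, $\psi(\cdot,1)=\psi_0+\rmO(\epsilon)$. Apply Proposition~\ref{p:wt} with $h=0$ from time $1$ onwards, and note that $|\psi_t|+|u-U(\phi;k_*)|\le C\delta$. For $t\le1$, take $\psi(\cdot,t):=\psi(\cdot,1)$ and use (\ref{e:short}).
\end{proof}

\subsection{Estimates near the core}\label{s:core}

We need the following Liouville theorems, which are proved in \S\ref{s:lemmas}. Part (i) will be used there for Lemma~\ref{l:excess}.

\begin{Lemma}\label{l:liou}
In {\rm(i)} and {\rm(ii)}, let $w$ solve, for all $t\le0$, the linearization about a spectrally stable wave train with group velocity $c$.
\begin{itemize}
\item[(i)] If $|Q_R|^{-1}\iint_{Q_R}|w|^2\le CR^3$ for all $R\ge1$, then $w\in\mathrm{span}\{U_\theta,(x-ct)U_\theta+U_k\}$.
\item[(ii)] Let $c/\tilde c>1$. If $b>0$ is sufficiently small and $|w|\le C\rme^{-b(t-x/\tilde c)}$, then $w=0$.
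\item[(iii)] If $b>0$ is sufficiently small and $w$ solves the linearization about $\bar u$ for all $t\le0$ with $|w|\le C\rho$, then $w\in\mathrm{span}\{\bar u_x,\bar u_t\}$.
\end{itemize}
\end{Lemma}

We fix $b$ so small that (ii) applies to $(W_\pm,\tilde c_\pm)$, that (iii) applies, and that $b/|\tilde c_\pm|\le\min\{\frac12,\eta_0\}$.

\begin{Lemma}\label{l:core}
There are $q_0,C>0$ such that, if $\epsilon\le q_0$ and $q\le q_0$ on $[0,T]$, then there is a translate $u^*=\bar u(\cdot+\zeta_*,\cdot+\tau_*)$ with
\begin{equation}\label{e:core}
|\zeta_*|+|\tau_*|\le C\epsilon,\qquad|u-u^*|\le C\epsilon\rho\quad\mbox{on }\R\times[0,T].
\end{equation}
\end{Lemma}

\begin{proof}
By (H2), periodicity and forward uniqueness, $\bar u_x(\cdot,t)$ and $\bar u_t(\cdot,t)$ are linearly independent for every $t$. By compactness, they are uniformly independent in $L^2(I_0)$ for some bounded interval $I_0$. The implicit function theorem provides $(\zeta_*,\tau_*)=\rmO(q_0)$ such that $w:=u-u^*$ satisfies
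\begin{equation}\label{e:fit}
w(\cdot,T)\perp u_x^*(\cdot,T),\ u_t^*(\cdot,T)\quad\mbox{in }L^2(I_0).
\end{equation}
Let $N:=\sup_{\R\times[0,T]}|w|/\rho$, which is finite. Comparing $\bar u$ with $u^*$ on $I_0$ at $t=0$, we find $|\zeta_*|+|\tau_*|\le C(\epsilon+N)$. It therefore suffices to prove $N\le C\epsilon$.

If this fails, there is a sequence of solutions $u_n$ on $[0,T_n]$ with $q_0\to0$, $N_n>0$ and $\epsilon_n/N_n\to0$. Pick $(x_n,t_n)$ with $|w_n(x_n,t_n)|\ge\alpha_n/2$, where $\alpha_n:=N_n\rho(x_n,t_n)$. After passing to a subsequence, we are in one of three cases.

\emph{Case 1: $t_n\to\infty$ and $x_n\to\pm\infty$.} The numbers $\alpha_n$ are bounded because $w_n$ is. Since $q_0\to0$, both $u_n(x_n+\cdot,t_n)$ and $u_n^*(x_n+\cdot,t_n)$ converge locally uniformly to translates of $U_\pm(k_\pm\,\cdot)$. The difference of the limits is periodic and bounded by $C\rme^{bx/\tilde c_\pm}$, so it vanishes. Thus $\alpha_n\to0$. By the interior estimate, $w_n(x_n+x,t_n+t)/\alpha_n$ converges for $t\le0$ to a nonzero solution of the linearization about a translate of $W_\pm$. This solution is bounded by $\rme^{-b(t-x/\tilde c_\pm)}$, in contradiction to Lemma~\ref{l:liou}(ii).

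\emph{Case 2: $t_n\to\infty$ and $x_n$ is bounded.} Now $\alpha_n=\rmO(q_0)\to0$. The functions $w_n(x,t_n+t)/\alpha_n$ converge to a nonzero solution $w_\infty$ of the linearization about a time translate of $\bar u$. It is defined and bounded by $C\rho$ for $t\le\lim(T_n-t_n)$. By Lemma~\ref{l:liou}(iii), $w_\infty\in\mathrm{span}\{\bar u_x,\bar u_t\}$.

\emph{Case 3: $t_n$ is bounded.} On bounded time intervals, (\ref{e:short}) gives $|u_n-\bar u|\le C\epsilon_n(1+|x|)$, while $|\bar u-u_n^*|\le CN_n$. Hence $\rho(x_n,t_n)\le C(1+|x_n|)$, so $x_n$ is bounded. Moreover, $w_n/N_n=(\bar u-u_n^*)/N_n+\rmo(1)$ converges locally uniformly to a nonzero element $w_\infty\in\mathrm{span}\{\bar u_x,\bar u_t\}$.

In Cases 2 and 3, $w_\infty$ is time-periodic. If $T_n-t_n\to\infty$, then $|w_\infty|\le C\rho$ for all positive times, which forces $w_\infty=0$. If $T_n-t_n$ stays bounded, then (\ref{e:fit}) passes to the limit and again $w_\infty=0$. This contradiction proves the lemma.
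\end{proof}

\subsection{Estimates for $\tau(x,t)$ and $v(x,t)$}\label{s:glue}

Assume (\ref{e:core}) with $\epsilon$ small, and let $w=u-u^*$. By (\ref{e:short}), $|w(t)|_{2,x}\le C\epsilon\rho(x,t)$ for $1\le t\le T$. We now extend each half of $u$ to a forced wave train on the whole line. Let $W_\pm^*:=W_\pm(\cdot+\zeta_*,\cdot+\tau_*)$, let $\chi_\pm$ be smooth cut-offs that vanish for $\pm x\le0$ and equal one for $\pm x\ge1$, and set
\[
u^\pm:=W^*_\pm+\chi_\pm w.
\]
Then $u^\pm$ solves (\ref{e:forced}) with
\[
h^\pm=\chi_\pm\big(f(u^*+w)-f(u^*)\big)-\big(f(W_\pm^*+\chi_\pm w)-f(W_\pm^*)\big)-[\cA,\chi_\pm]w.
\]
For $\pm x\ge1$, this equals $\int_0^1(f'(u^*+sw)-f'(W^*_\pm+sw))w\rmd s$, which carries the factor $\rme^{-\eta_0|x|}$. Since $\rme^{-\eta_0|x|}\rho\le\rme^{-bt}$, we obtain $\|h^\pm(t)\|\le C\epsilon\rme^{-bt}$.

Next we examine $u^+$ at time $1$; the argument for $u^-$ is symmetric. By (\ref{e:short}), $|u(\cdot,1)-\bar u(\cdot,1+\tau_0(x))|_{2,x}\le C\epsilon$. For $x\ge\ell+1$, we therefore have in $C^2[x-\ell,x+\ell]$
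\[
u^+(\cdot,1)=W_+(\cdot,1+\tau_0(x))+\Big\{(\bar u-W_+)(\cdot,1+\tau_0(x))-(\bar u-W_+)(\cdot+\zeta_*,1+\tau_*)\Big\}+\rmO(\epsilon),
\]
and the expression in braces is $\rmO(\epsilon(1+x)\rme^{-\eta_0x})$. For $x\le\ell+1$, simply $u^+=W_+^*+\rmO(\epsilon)$ on the window. Let $\phi^\pm$ and $\delta^\pm$ be the quantities of \S\ref{s:phase} for $u^\pm$, and define $\tau^\pm$ by
\[
\phi^\pm=k_\pm(x+\zeta_*)-\omega_\pm(t+\tau^\pm),
\]
with the lift for which $\tau^\pm=\tau_*$ when $\pm x\le-\ell$. We have shown that
\begin{equation}\label{e:time1}
\delta^+(1)\le C\epsilon,\qquad\tau^+(x,1)=\tau_0(\max\{x,0\})+\rmO(\epsilon).
\end{equation}
Thus Proposition~\ref{p:wt} applies to $u^\pm$ on $[1,T]$, with $\epsilon,A,\sigma$ replaced by $C\epsilon,C(A+\epsilon),C\sigma$. In particular, $\delta^\pm\le C\epsilon$. Define
\[
\tau:=\tau^++\tau^--\tau_*,\qquad v:=u-\bar u(x+\zeta_*,t+\tau).
\]
Since $\phi_x^\pm$ is a Lipschitz function of the window, $|\tau^\pm_x|\le C|w(t)|_{2,x}\le C\epsilon\rho$. Integrating from $x=\mp\ell$ gives
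\begin{equation}\label{e:cone}
|\tau^+-\tau_*|+|\tau^--\tau_*|+|v|\le C\epsilon\rho.
\end{equation}
For $\pm x\ge\ell+1$ we have $\tau=\tau^\pm$ and
\[
v=\big\{u^\pm-U_\pm(\phi^\pm)\big\}+\big\{(\bar u-W_\pm)(x+\zeta_*,t+\tau_*)-(\bar u-W_\pm)(x+\zeta_*,t+\tau)\big\}.
\]
The first term is $\rmO(\delta^\pm)$, and the second is $\rmO(\epsilon\rme^{-bt})$ by (\ref{e:cone}). For $|x|\le\ell+1$ we use (\ref{e:cone}) directly. Together with (\ref{e:crude}), this yields
\begin{equation}\label{e:m}
m(t)\le C\big(\delta^+(t)+\delta^-(t)+\epsilon\rme^{-bt}\big)\le C\epsilon\qquad\mbox{for }1\le t\le T.
\end{equation}
Since $|\zeta_*|+|\tau(0,t)|\le C\epsilon$, we conclude that $q\le C\epsilon$ on $[1,T]$. The same bound on $[0,1]$ is already known, so Proposition~\ref{p:apriori} is proved.

\begin{proof}[\textbf{Proof of Theorem~\ref{t:1}}]
Lemma~\ref{l:core} now holds for every $T$. Along a sequence $T\to\infty$, the shifts $(\zeta_*,\tau_*)$ converge to a limit $(\zeta_\infty,\tau_\infty)$, for which (\ref{e:core}) holds for all $t\ge0$. We carry out the construction above with this translate and set $\tau(\cdot,t):=\tau(\cdot,1)$ for $t\le1$.

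Part (i) follows from (\ref{e:time1})--(\ref{e:m}), and from (\ref{e:short}) for $t\le1$. Part (ii) follows from (\ref{e:m}) and Proposition~\ref{p:wt}(b), since $\tau^\pm=\tau_\infty$ for $\pm x\le-\ell$.

Under the assumptions of (iii), (\ref{e:short}) shows that $u^\pm-W_\pm(\cdot,t+\tau_0^\pm)\to0$ on windows as $x\to\pm\infty$, locally uniformly in $t\geq1$. Hence $\tau^\pm\to\tau_\infty+j_\pm$ as $x\to\pm\infty$. There is no ambiguity in the lift, by (\ref{e:time1}) and continuity in $t$. We apply Proposition~\ref{p:wt}(c), in which $\psi=-\omega_\pm\tau^\pm+\mathrm{const}$. Since $\tau-\tau^\pm=\rmO(\epsilon\rme^{-bt})$ for $\pm x\ge0$ by (\ref{e:cone}), this gives (iii).
\end{proof}

\subsection{Proofs of Lemmas~\ref{l:liou} and~\ref{l:excess}}\label{s:lemmas}

\begin{proof}[\textbf{Proof of Lemma~\ref{l:liou}}]
For (iii), let $T_\mathrm{d}$ be the period of $\bar u$, and take $b$ so small that $b/|\tilde c_\pm|<a_0$ and $r_*\rme^{bT_\mathrm{d}}<1$. In the space of (H2), the norm of $w(-nT_\mathrm{d})$ is $\rmO(\rme^{bnT_\mathrm{d}})$. Applying powers of the period map and letting $n\to\infty$, we see that the stable spectral component of $w(-jT_\mathrm{d})$ vanishes for every $j\geq0$.

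We turn to wave trains. Near $\nu=0$ we use the expansion of the critical eigenvalue, and elsewhere the upper semicontinuity of the spectrum. As the operators $\cL(\nu)$ are uniformly sectorial, there is $\gamma_1>0$ such that
\[
\|\rme^{t\cL(a+\rmi\xi)}\|\le C\rme^{(-ca+Ca^2-\gamma_1\xi^2)t}\qquad\mbox{for small real $a$ and }|\xi|\le|k|/2.
\]
Let $\mathcal S(t,s)$ be the evolution operator of the linearization, and let $\Delta w:=w(\cdot+P)-w$ with $P=2\pi/|k|$. The Bloch transform turns $\Delta$ into multiplication by $\rme^{\rmi\xi P}-1$. Parseval's identity therefore gives
\begin{equation}\label{e:bloch}
\|\rme^{-ax}\mathcal S(t,s)g\|_{L^2}\le C\rme^{(-ca+Ca^2)(t-s)}\|\rme^{-ax}g\|_{L^2},\qquad\|\Delta^8\mathcal S(t,s)g\|_{L^2}\le C(t-s)^{-4}\|g\|_{L^2}.
\end{equation}
In case (i), the interior estimate gives $|w|\le C(1+|x|+|t|)^3$. In both cases, then, $|w|\le C\rme^{|x|/2+|t|}$. By an energy estimate, $\mathcal S(t,s)$ grows at most exponentially in the norm $\|\rme^{-|x|}g\|_{L^2}$. Hence, for a sufficiently large constant $R_0$,
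\begin{equation}\label{e:trunc}
w(t)=\lim_{n\to\infty}\mathcal S(t,-n)\big(1_{\{|x|\le R_0n\}}w(-n)\big)\qquad\mbox{in }L^2_\mathrm{loc}.
\end{equation}

For (ii), take $a=b/\tilde c$ in (\ref{e:bloch}). The weighted norm of the $n$th term in (\ref{e:trunc}) is $\rmO(\sqrt n\,\rme^{(b-bc/\tilde c+Ca^2)n})$. This tends to zero for small $b$, so $w=0$.

For (i), the truncated data in (\ref{e:trunc}) have $L^2$-norm $\rmO(n^{7/2})$, and (\ref{e:bloch}) gives $\Delta^8w=0$. Thus $w=\sum_{j\le N}x^jw_j$ with $N\le7$, where the $w_j$ are $P$-periodic in $x$ and grow at most polynomially in $t$. Any solution with these two properties is a constant multiple of $U_\theta$, by the spectral gap of $\cL(0)$. In particular, $w_N=\Delta^Nw/(N!P^N)=\beta U_\theta$ for some constant $\beta$. The $N$th difference of $w$ with step $nP$ equals $N!(nP)^N\beta U_\theta$, and its mean square over $Q_n$ is $\rmO(n^3)$ by assumption. Hence $\beta=0$ if $N\ge2$, and we may take $N=1$. Then $w-\beta((x-ct)U_\theta+U_k)$ is a periodic solution of polynomial growth, and so it is a multiple of $U_\theta$.
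\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{l:excess}}]
Fix $\eta$, and suppose that the inequality fails at $(x,t)=(0,0)$ for solutions $u_n$ and numbers $k_n$, with $L=2^n$, $\delta_\eta=1/n$ and $C_\eta=n$. Then $\alpha_n:=e_n(0,0)\in(0,1/n]$ and $\sup\|h_n\|\le\alpha_n/\sqrt n$. Moreover,
\begin{equation}\label{e:growth}
\frac1{|Q_R|}\iint_{Q_R}\big((\partial_x\phi_n-k_n)^2+e_n^2\big)\le\frac{2R}\eta\,\alpha_n^2\qquad\mbox{for }R=1,2,4,\dots,2^n.
\end{equation}
Choose $\theta_n$ so that $\tilde\phi_n:=\phi_n-k_nx+\omega(k_n)t-\theta_n$ has mean zero on $Q_1$, and let $W_n:=U(k_nx-\omega(k_n)t+\theta_n;k_n)$. By (\ref{e:crude}),
\[
|\nabla\tilde\phi_n|\le C\big(|\partial_x\phi_n-k_n|+e_n+\|h_n\|\big),\qquad|u_n-W_n|\le C\big(|\tilde\phi_n|+|\partial_x\phi_n-k_n|+e_n\big).
\]
We use Poincar\'e's inequality on each dyadic cylinder and sum the differences of successive means. With (\ref{e:growth}), this shows that $w_n:=(u_n-W_n)/\alpha_n$ has mean square at most $CR^3$ on $Q_R$ for $1\le R\le2^n$.

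The function $w_n$ solves
\[
\partial_tw_n=\cA w_n+M_nw_n+h_n/\alpha_n,\qquad M_n:=\int_0^1f'\big(W_n+s(u_n-W_n)\big)\rmd s,
\]
and $M_n$ is bounded in $C^1(\R)$ because $\delta\le1$. By the interior estimate, a subsequence of $w_n$ converges locally in $C^2$ with respect to $x$, up to and including $t=0$. Since $\alpha_n\to0$ and $k_n\to k_*$, the limit solves the linearization about a translate of the wave train with wave number $k_*$. By Lemma~\ref{l:liou}(i), it equals $\beta_1U_\theta+\beta_2((x-c_*t)U_\theta+U_k)$. Consequently,
\[
u_n(\cdot,0)=W_{\theta_n+\beta_1\alpha_n,\,k_n+\beta_2\alpha_n}+\rmo(\alpha_n)\qquad\mbox{in }C^2[-\ell,\ell].
\]
This gives $e_n(0,0)=\rmo(\alpha_n)$, which contradicts the definition of $\alpha_n$.
\end{proof}

\subsection{The endpoint rate for the modified Burgers equation}\label{s:model}

As observed in \cite[\S1]{BNSZ1}, the substitution $w=\rme^\phi-1$ turns (\ref{e:toy}) into $w_t+c\tanh(cx/2)w_x=w_{xx}$, which has the Green's function
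\begin{gather*}
\mathcal G(x,y,t)=\sum_\pm\frac{\rme^{-(x-y\pm ct)^2/(4t)}}{\sqrt{4\pi t}\,(1+\rme^{\pm cy})}+\mathcal P(x-y,t)\sech^2\frac{cy}2,\\
\mathcal P(x,t):=\frac c4\left(\errfn\frac{x+ct}{\sqrt{4t}}-\errfn\frac{x-ct}{\sqrt{4t}}\right).
\end{gather*}
The plateau used in \cite{BNSZ1} is $\mathcal B(x,t):=\mathcal G(x,0,t+1)$.

\begin{Proposition}
Let $M\ge16$. If $\epsilon:=\|\rme^{x^2/M}\phi(\cdot,0)\|_{C^1}$ is sufficiently small, then the solution of (\ref{e:toy}) is $\phi=\log(1+p\mathcal B)+v$, with a constant $p=\rmO(\epsilon)$ and
\begin{equation}\label{e:endpoint}
|\partial_x^jv(x,t)|\le\frac{C\epsilon}{(1+t)^{(1+j)/2}}\sum_\pm\rme^{-\frac{(x\pm ct)^2}{M(1+t)}},\qquad j=0,1.
\end{equation}
\end{Proposition}

\begin{proof}
Let $p:=\int\sech^2(cy/2)w(y,0)\rmd y$ and $R:=w-p\mathcal B$. Then $v=\log(1+R/(1+p\mathcal B))$. Since $\mathcal B$ and $(1+t)^{1/2}\mathcal B_x$ are bounded, it suffices to prove (\ref{e:endpoint}) for $R$.

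For $t\le1$, the function $C\epsilon\rme^{Ct-x^2/(M(1+t))}$ is a supersolution of the equations for $w$ and $w_x$, and $|\mathcal B|+|\mathcal B_x|\le C\rme^{-x^2/16}$. This gives the claim for $t\le1$.

For $t\ge1$, $R$ is the integral of $w(y,0)$ against the kernel $\mathcal G(x,y,t)-\sech^2(cy/2)\mathcal B(x,t)$. We apply the mean value theorem to $\mathcal P(x-y,t)-\mathcal P(x,t)$ and to $\mathcal P(x,t)-\mathcal P(x,t+1)$. This bounds the $j$th derivative of the kernel in $x$ by
\[
Ct^{-(1+j)/2}\sum_\pm\left\{\rme^{-\frac{(x-y\pm ct)^2}{8t}}+\sech^2\Big(\frac{cy}2\Big)\Big(|y|\sup_{0\le s\le1}\rme^{-\frac{(x-sy\pm ct)^2}{8t}}+\rme^{-\frac{(x\pm ct)^2}{16(1+t)}}\Big)\right\}.
\]
Now integrate against $|w(y,0)|\le C\epsilon\rme^{-y^2/M}$. The first term is a convolution of Gaussians, and for the second we use $\frac{(a-sy)^2}{8t}+\frac{y^2}M\ge\frac{a^2}{8t+M}$. Since $8t+M\le M(1+t)$, we obtain (\ref{e:endpoint}).
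\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AdR} J.~Alexopoulos and B.~de~Rijk. Nonlinear dynamics of reaction-diffusion wave trains under large and fully nonlocalized modulations. arXiv:2508.08637 (2025).

\bibitem{AC} B.~Andrews and J.~Clutterbuck. Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable. \emph{J. Differential Equations} \textbf{246} (2009).

\bibitem{AL} M.~Avellaneda and F.-H.~Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.} \textbf{40} (1987).

\bibitem{ACR} M.~Avery, P.~Carter and B.~de~Rijk. Selection of pushed pattern-forming fronts in the FitzHugh--Nagumo system. arXiv:2603.24851 (2026).

\bibitem{BNSZ1} M.~Beck, T.~Nguyen, B.~Sandstede and K.~Zumbrun. Toward nonlinear stability of sources via a modified Burgers equation. arXiv:1103.3197 (2011).

\bibitem{BNSZ2} M.~Beck, T.~Nguyen, B.~Sandstede and K.~Zumbrun. Nonlinear stability of source defects in the complex Ginzburg--Landau equation. \emph{Nonlinearity} \textbf{27} (2014).

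\bibitem{BNSZ3} M.~Beck, T.~Nguyen, B.~Sandstede and K.~Zumbrun. Nonlinear stability of source defects in oscillatory media. arXiv:1802.07676 (2018).

\bibitem{BK} J.~Bricmont and A.~Kupiainen. Renormalization group and the Ginzburg--Landau equation. \emph{Comm. Math. Phys.} \textbf{150} (1992).

\bibitem{DSSS} A.~Doelman, B.~Sandstede, A.~Scheel and G.~Schneider. The dynamics of modulated wave trains. \emph{Mem. Amer. Math. Soc.} \textbf{199} (2009), no.~934.

\bibitem{GM} T.~Gallay and A.~Mielke. Diffusive mixing of stable states in the Ginzburg--Landau equation. \emph{Comm. Math. Phys.} \textbf{199} (1998).

\bibitem{IL} H.~Ishii and P.-L.~Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} \textbf{83} (1990).

\bibitem{IS} S.~Iyer and B.~Sandstede. Mixing in reaction-diffusion systems: large phase offsets. arXiv:1610.06527 (2016).

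\bibitem{JNRZ} M.~Johnson, P.~Noble, L.~M.~Rodrigues and K.~Zumbrun. Nonlocalized modulation of periodic reaction diffusion waves: nonlinear stability. \emph{Arch. Ration. Mech. Anal.} \textbf{207} (2013).

\bibitem{KNV} A.~Kiselev, F.~Nazarov and A.~Volberg. Global well-posedness for the critical 2D dissipative quasi-geostrophic equation. \emph{Invent. Math.} \textbf{167} (2007).

\bibitem{PW} R.~Pego and M.~Weinstein. Asymptotic stability of solitary waves. \emph{Comm. Math. Phys.} \textbf{164} (1994).

\bibitem{dR} B.~de~Rijk. Nonlinear stability and asymptotic behavior of periodic wave trains in reaction-diffusion systems against $C_\mathrm{ub}$-perturbations. \emph{Arch. Ration. Mech. Anal.} \textbf{248} (2024), 36.

\bibitem{SS} B.~Sandstede and A.~Scheel. Defects in oscillatory media: toward a classification. \emph{SIAM J. Appl. Dyn. Syst.} \textbf{3} (2004).

\bibitem{SSSU} B.~Sandstede, A.~Scheel, G.~Schneider and H.~Uecker. Diffusive mixing of periodic wave trains in reaction-diffusion systems. \emph{J. Differential Equations} \textbf{252} (2012).

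\end{thebibliography}

\end{document}
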